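# Storing Qubits in a Memory With Stuck-at Defects Known Only to the Encoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum memory is considered in which a fraction $p$ of the cells are stuck at $|0\rangle$ or $|1\rangle$, and only the encoder knows the defects. For classical data the capacity is $1-p$, with zero or with vanishing error. It is shown that both statements fail for qubits. First, the capacity under exact recovery is determined for every $p$. It equals $1-\varphi$, where $\varphi+\varphi h(p/\varphi)=p+h(p)$ and $h$ is the binary entropy function. Next, for independent defects and vanishing error, the capacity is shown to be strictly below $1-p$ for all $0<p<1$, and to equal $1-h(p/2)$ for all sufficiently small $p$. Hence, when defects are rare, exact recovery asymptotically doubles the required redundancy. The converses rest on a weighted counting inequality for linear spaces on the Boolean cube and on an entropy inequality for block matrices.

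## I. Introduction

Coding for a memory with defects is a basic example of coding with state information at the transmitter. Kuznetsov and Tsybakov [1] showed that $t$ stuck cells, known to the writer but not to the reader, can be masked with $t+O(\log n)$ redundant bits. The reader's ignorance therefore costs no rate. Gel'fand and Pinsker [2] solved the corresponding problem for general discrete memoryless channels, and Heegard and El Gamal [3] treated noisy memories.

Dupuis [4] asked for the best rate at which qubits can be stored in a defective memory. In his example the defective cells output $|0\rangle$ and the working cells may be depolarizing. He characterized the entanglement-assisted capacity of general channels with side information at the transmitter, and gave a lower bound on the unassisted capacity. Later work includes regularized formulas for classical messages [5] and for unassisted quantum messages [6], and a rate loss for certain classical-quantum channels [7]. These results do not evaluate the quantum capacity of a defective memory, even if the working cells are noiseless. To our knowledge, the only explicit upper bound available has been $1-p$, which follows by revealing the defects to the decoder.

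In this work the working cells are noiseless and, as in [1], a defect may have either value. We solve the exact recovery problem for all $p$, and the vanishing error problem for small $p$. For larger $p$ we show that the latter capacity is below $1-p$, but we do not determine it. For small $p$, our results also give both capacities of the memory stuck at $|0\rangle$ to within $p$, which identifies the leading term of the redundancy.

The first converse uses generalized Hamming weights [8] and a slope filtration of Harder–Narasimhan type [9]. The second is related to norm compression inequalities [10], [11] and their entropic use in [12], and it applies complex interpolation in the manner of [13]. The block inequality that we need is proved here.

Section II treats exact recovery and Section III treats vanishing error. The results are discussed in Section IV, and Section V concludes. Detailed proofs are in the appendices.

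*Notation:* Rates and entropies are in bits unless stated otherwise. We write $X_i^n=(X_i,\dots,X_n)$ and $X^n=X_1^n$. The Hilbert–Schmidt norm is $\|\cdot\|$, and $\eta(Y)=-\operatorname{Tr}Y^\dagger Y\ln Y^\dagger Y$ for any matrix $Y$.

## II. Coding With Exact Recovery

### A. Problem Formulation and Main Results

A *pattern* is a word $s\in\{*,0,1\}^n$, where $*$ marks a working cell. Let $|s|$ be the number of defects, and let $\mathcal V_s\subset\{0,1\}^n$ be the subcube of words that agree with $s$ at the defects. A stuck cell discards its input and outputs $|s_i\rangle$. The states that the encoder can leave in the memory are thus exactly those supported on $\mathcal H_s=\operatorname{span}\{|x\rangle:x\in\mathcal V_s\}$.

**Definition 1.** A $(K,n)$-code consists of an encoding channel $\mathcal E_s$ from $\mathbb C^K$ to $\mathcal H_s$ for each pattern $s$, and one decoding channel $\mathcal D$ from $n$ qubits to $\mathbb C^K$. It is *exact for $s$* if $\mathcal D\circ\mathcal E_s$ is the identity.

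**Definition 2.** Let $K(n,t)$ be the largest $K$ for which some code is exact for all $s$ with $|s|\le t$. The *exact capacity* is $Q_{\rm ex}(p)=\lim_n\frac1n\log K(n,\lfloor pn\rfloor)$.

**Theorem 1.** For every $0<p<1$ the limit exists and
$$Q_{\rm ex}(p)=1-\varphi,$$
where $\varphi$ is the unique solution in $(p,1)$ of
$$\varphi+\varphi\,h(p/\varphi)=p+h(p).\tag{1}$$

*Proof:* The left side of (1) equals $p$ at $\varphi=p$ and $1+h(p)$ at $\varphi=1$, and its derivative exceeds one. So the solution exists and is unique.

For achievability, the encoder fixes about $\varphi n$ cells, including all defects, and stores the qubits in the resulting subcube. The decoder identifies the subcube by a measurement that does not disturb the data.

For the converse, we show that a code which is exact for a family $\mathcal S$ of patterns with $t\ge1$ defects has redundancy $\rho=n-\log K\ge t$ satisfying
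$$\rho+\rho\,h(t/\rho)\ \ge\ \log|\mathcal S|.\tag{2}$$
Taking $|\mathcal S|=2^t\binom nt$ gives the converse. Both parts are proved in Appendix A. ∎

### B. Other Results

**Proposition 1.** Suppose that exactness is required only for patterns with $\lfloor pn\rfloor$ defects of which a fraction $\theta\in[0,1]$, up to rounding, have value $1$. Then every limit point of the optimal rate lies between $1-\varphi$ and $1-\varphi+p(1-h(\theta))$.

*Proof:* The lower bound follows from Theorem 1. For the upper bound, use (2) with $\log|\mathcal S|=n(h(p)+ph(\theta))+o(n)$, and recall that the left side of (1) has derivative at least one. ∎

## III. Coding With Vanishing Error

### A. Problem Formulation and Main Results

Now let $S_1,\dots,S_n$ be independent, with $P(*)=1-p$ and $P(0)=P(1)=p/2$.

**Definition 3.** A rate is *achievable* if there are $(K_n,n)$-codes with $\liminf\frac1n\log K_n$ at least that rate, such that the entanglement fidelity of $\mathcal D\circ\sum_sP(s)\mathcal E_s$ on the maximally mixed input tends to one. The *capacity* $Q(p)$ is the supremum of the achievable rates.

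**Theorem 2.** For all $0<p<1$ we have $Q(p)\ge1-h(p/2)$. There is a constant $p^*>0$ such that
$$Q(p)=1-h(p/2)\qquad\text{for }0<p\le p^*.$$

*Proof:* The encoder writes a classical linear code in the Hadamard basis and compensates for the phase caused by the defects. In that basis a stuck cell acts as a random bit, so the decoder sees a binary symmetric channel with crossover probability $p/2$.

In the converse, the pattern is purified and the cells are measured one at a time. At each step we bound the loss of entanglement in two ways, one involving the future defects and one involving the future cell contents. A weighted sum of the two bounds telescopes. The details are in Appendix B. ∎

The rate $1-h(p/2)$ is a one-letter coherent information, of the kind that appears in the random coding bounds of [4], [6]. The main content of Theorem 2 is that no block code exceeds it.

### B. Other Results

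Let $Q(p,\theta)$ denote the capacity when $P(1)=p\theta$ and $P(0)=p(1-\theta)$. The case $\theta=0$ is the memory of [4] with noiseless working cells.

**Proposition 2.** For $0<p\le p^*$ and $\theta\in[0,1]$,
$$1-h(p/2)\le Q(p,\theta)\le1-h(p/2)+\tfrac{23}{32}\,p\,(1-h(\theta)).$$

*Proof:* Appendix B is written for general $\theta$. ∎

**Proposition 3.** For all $0<p<1$ and $\theta\in[0,1]$, we have $Q(p,\theta)<1-p$.

*Proof:* See Appendix E. ∎

### C. Example

The following table compares the classical capacity with the two quantum rates.

| $p$ | $1-p$ | $Q_{\rm ex}(p)$ | $1-h(p/2)$ |
|---|---|---|---|
| 0.01 | 0.990 | 0.946 | 0.955 |
| 0.1 | 0.900 | 0.704 | 0.714 |
| 0.2 | 0.800 | 0.536 | 0.531 |
| 0.5 | 0.500 | 0.226 | 0.189 |

## IV. Discussion

### A. The Cost of Exact Recovery

Equation (1) can be read as $\varphi=p+h(p)-\varphi h(p/\varphi)$. The right side is the rate needed to name a subcube of codimension $\varphi n$ that masks the defects. The left side is the number of qubits given up per cell. Theorem 1 says that no use of superposition improves on this balance.

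Since $p<\varphi\le p+h(p)$, we have $\varphi h(p/\varphi)\le p\log(e\varphi/p)=O(p\log\log\frac1p)$. Hence, as $p\to0$,
$$1-Q_{\rm ex}(p)\sim p\log\tfrac1p,\qquad 1-Q(p)\sim\tfrac p2\log\tfrac1p .$$
The classical redundancy is only $p$. By Propositions 1 and 2, the same asymptotics hold for the memory stuck at $|0\rangle$. A separation between exact and approximate codes is also known for adversarial quantum errors [14].

### B. The Range of Theorem 2

An exact code for $(p+\epsilon)n$ defects also handles independent defects with high probability. Thus $Q(p)\ge Q_{\rm ex}(p)$, and the table shows that $Q(p)>1-h(p/2)$ at $p=0.2$. Some restriction on $p$ in Theorem 2 is therefore necessary. Smallness of $p$ is used only in the scalar Lemma 3 below. We have not optimized that lemma, and the value of $p^*$ that its proof gives is very small.

## V. Conclusion

We determined the exact quantum capacity of the stuck-at memory for every defect fraction, and its capacity with vanishing error at low defect probability. In contrast to the classical case, hiding the defects from the decoder always costs rate. The vanishing error capacity at larger $p$, and the case of noisy working cells, remain open.

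## Appendix A: Proof of Theorem 1

### A. Achievability Proof

Let $f$ be an integer with $t\le f\le n$ and
$$2^f\binom ft\ge2n\,2^t\binom nt.\tag{3}$$

*Codebook Generation:* Draw $2^f$ subcubes of codimension $f$ independently and uniformly. For $|s|=t$, each lies in $\mathcal V_s$ with probability $\binom ft/(2^t\binom nt)$. By (3), the probability that some such $\mathcal V_s$ contains none of them is at most $3^ne^{-2n}<1/2$. The probability that some word lies in at least $n+2$ of them is at most $2^n/(n+2)!<1/2$. Fix a choice for which neither event occurs.

Any $j$ of the subcubes cover at least $j2^{n-f}/(n+1)$ words. By Hall's theorem, we can choose pairwise disjoint subsets, one in each subcube, each of size $K=\lfloor2^{n-f}/(n+1)\rfloor$.

*Encoding and Decoding:* If $|s|\le t$, then $\mathcal V_s$ contains one of the subsets. The encoder maps $\mathbb C^K$ isometrically onto its span. The decoder measures which of these orthogonal subspaces is occupied and inverts the corresponding isometry. The recovery is exact.

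For $t=\lfloor pn\rfloor$ and any $\varphi'\in(\varphi,1)$, the choice $f=\lceil\varphi'n\rceil$ satisfies (3) for large $n$. ∎

### B. Converse Proof

Let $G$ be a finite-dimensional space of vector-valued functions on $\{0,1\}^n$. For a subspace $H$, let $\operatorname{supp}H$ be the union of the supports of its elements, and put $N(H)=2^{-n}|\operatorname{supp}H|$. A nonzero $g\in G$ *serves* $s$ if its support lies in $\mathcal V_s$. Fix $\sigma>0$, put $\omega=2^\sigma-1$, and define
$$\Omega(G)=\sum_{s\text{ served by some }g\in G}\omega^{|s|}.$$

**Lemma 1.** Let $r=\dim G$ and $0<\nu_1\le\dots\le\nu_r$. If $N(H)\ge\nu_1+\dots+\nu_{\dim H}$ for every subspace $H$, then $\Omega(G)\le\sum_{j=1}^r\nu_j^{-\sigma}$.

*Proof:* We use the following quotient construction. Suppose $H\subset H'$, and $N(H'')>N(H)$ whenever $H\subsetneq H''\subset H'$. Setting all values on $\operatorname{supp}H$ to zero identifies $H'/H$ with a space of functions. In this space $H''/H$ has normalized support $N(H'')-N(H)$. Every pattern served by an element of $H'\setminus H$ is served in the quotient.

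We argue by induction on $n$. If $n=0$ and $r\ge1$, then $\Omega(G)=1$ and $\nu_1\le1$, so the claim holds. Let $n\ge1$.

*Step 1: Reduction to equal $\nu_j$.* Construct $0=H_0\subsetneq H_1\subsetneq\cdots$, ending at $G$, by choosing $H_i$ to minimize the slope
$$\frac{N(H_i)-N(H_{i-1})}{\dim H_i-\dim H_{i-1}}.$$
By minimality the slopes are nondecreasing, and the first is at least $\nu_1$. List each slope $\dim(H_i/H_{i-1})$ times, to get $\mu_1\le\dots\le\mu_r$.

Each quotient $H_i/H_{i-1}$ satisfies the hypothesis with all parameters equal to its slope. The case of equal parameters therefore gives $\Omega(G)\le\sum_j\mu_j^{-\sigma}$.

We have $\sum_{j\le k}\mu_j\ge\sum_{j\le k}\nu_j$ whenever $k=\dim H_i$. Between these values the left side is linear in $k$ and the right side is convex, so the inequality holds for all $k$. Convexity and summation by parts now give
$$\sum_j(\mu_j^{-\sigma}-\nu_j^{-\sigma})\le-\sigma\sum_j\mu_j^{-\sigma-1}(\mu_j-\nu_j)\le0 .$$
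We may thus assume that $N(H)\ge\nu\dim H$ for all $H$.

*Step 2: Patterns with $s_1\ne*$.* For $b\in\{0,1\}$, let $N_b$ be the normalized support size within the face $x_1=b$, so that $N=(N_0+N_1)/2$. Let $G_b$ consist of the functions in $G$ that vanish on the other face. Put $r_b=\dim G_b$ and $d_b(H)=\dim(H\cap G_b)$.

A pattern with $s_1=b$ can be served only by $G_b$, whose subspaces satisfy $N_b(H)\ge2\nu\dim H$. By induction, the patterns with $s_1\ne*$ contribute at most
$$\omega(r_0+r_1)(2\nu)^{-\sigma}.\tag{4}$$

*Step 3: Patterns with $s_1=*$.* Define
$$T_b(H)=N_b(H)-\nu\big(\dim H+d_b(H)-d_{1-b}(H)\big).$$
Then $T_0+T_1\ge0$. We construct a descending chain from $G$ to $0$.

Given the current space $H'\ne0$, choose $b$ such that $T_b(H')\ge0$ and $H'\not\subset G_{1-b}$. If $H'\subset G_c$ for some $c$, take $b=c$. Otherwise use $T_0+T_1\ge0$.

The proper subspace $Z=H'\cap G_{1-b}$ has $T_b(Z)=0$. Hence the minimum of $T_b$ over the spaces between $Z$ and $H'$ is attained at some $H\ne H'$. This $H$ is the next member of the chain.

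Put $k=\dim(H'/H)$ and $k'=d_b(H')-d_b(H)$. The function $d_{1-b}$ is constant between $H$ and $H'$. For $H\subset H''\subset H'$ with $\dim(H''/H)=j$, minimality gives
$$N_b(H'')-N_b(H)\ge\nu\big(j+d_b(H'')-d_b(H)\big)\ge\nu\big(j+\max\{0,j-k+k'\}\big).$$
Restrict to the face $x_1=b$ and apply the quotient construction. The quotient has dimension $k$. It satisfies the hypothesis in length $n-1$, with $k-k'$ parameters equal to $\nu$ and $k'$ equal to $2\nu$. If an element of $H'\setminus H$ serves $(*,s')$, then the quotient serves $s'$.

Along the chain, the numbers $k$ sum to $r$ and the numbers $k'$ sum to $r_0+r_1$. By induction, the patterns with $s_1=*$ contribute at most
$$(r-r_0-r_1)\nu^{-\sigma}+(r_0+r_1)(2\nu)^{-\sigma}.\tag{5}$$
Since $1+\omega=2^\sigma$, the sum of (4) and (5) is $r\nu^{-\sigma}$. ∎

Now consider a code that is exact for $\mathcal S$. Let $G$ be the span of the Kraus operators of all $\mathcal E_s$ with $s\in\mathcal S$. The decoder inverts the uniform mixture of these channels. By the Knill–Laflamme conditions [15], $E^\dagger E'$ is a multiple of the identity for all $E,E'\in G$. Consequently, every $j$-dimensional subspace $H\subset G$ has a basis of $j$ isometries with orthogonal ranges.

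View $E\in G$ as the function $x\mapsto\langle x|E$. Then $|\operatorname{supp}H|\ge jK$, that is, $N(H)\ge2^{-\rho}\dim H$. In particular $\dim G\le2^\rho$. Each $s\in\mathcal S$ is served by a Kraus operator of $\mathcal E_s$, and so $K\le2^{n-t}$. Lemma 1 gives
$$|\mathcal S|\,(2^\sigma-1)^t\le2^{(1+\sigma)\rho}\qquad\text{for all }\sigma>0.$$
Choose $2^\sigma=\rho/(\rho-t)$, or let $\sigma\to\infty$ if $\rho=t$. This yields (2). ∎

## Appendix B: Proof of Theorem 2 and Proposition 2

### A. Achievability Proof

*Codebook:* Let $c:\mathbb F_2^k\to\mathbb F_2^n$ be an injective linear map, and fix a leader in each coset of its image. For $k/n$ at any fixed rate below $1-h(p/2)$, these can be chosen so that a word with independent Bernoulli$(p/2)$ entries is a leader with probability tending to one [16]. Write $|\bar y\rangle$ for the Hadamard basis.

*Encoding:* Let $D$ be the set of defects. Define
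$$E_s|u\rangle=2^{-|D|/2}\sum_{e:\ \operatorname{supp}e\subset D}(-1)^{\sum_{i\in D}s_ie_i}\,\big|\overline{c(u)+e}\big\rangle .$$
Up to a sign, this is the product of $|s_D\rangle$ on $D$ and $|\overline{c(u)_{D^c}}\rangle$ elsewhere, so it lies in $\mathcal H_s$. If no nonzero codeword is supported in $D$, then $E_s$ is an isometry and is used as the encoder. Otherwise the encoder is arbitrary.

*Decoding:* Write each word uniquely as $y=c(u)+l$ with $l$ a leader. Apply $|\bar y\rangle\mapsto|u\rangle|l\rangle$ and discard the second register.

*Analysis of Fidelity:* Let $\pi_D$ be the fraction of words supported in $D$ that are leaders. In the isometric case, distinct words $e$ lie in distinct cosets. The decoded state is then shifted by $u_e$, where $e=c(u_e)+l_e$ and $e$ is uniform. The entanglement fidelity is therefore $\pi_D$. In the other case $\pi_D\le1/2$. In both cases the fidelity is at least $2\pi_D-1$.

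A uniform word supported in the random set $D$ has independent Bernoulli$(p/2)$ entries. Hence $\mathbb E\pi_D\to1$, for any $\theta$. ∎

### B. Converse Proof

From here on, all entropies, including $h$, are in nats. Define
$$\ell(z)=(1+z)\ln(1+z)-z\ln z=\int_0^1\ln(1+z/u)\,du,$$
$$f(a,m,q)=a\int_0^1\ln\frac{m+q/u}{a}\,du,\qquad f(0,m,q)=0 .$$
For $m>0$ we have $f(a,m,q)=a\ln(m/a)+a\,\ell(q/m)$. We need two lemmas, proved in Appendices C and D.

**Lemma 2.** Let
$$Y=\begin{pmatrix}A_0&A_1\\C_0&0\\0&C_1\end{pmatrix},\qquad\Delta=\sum_{x=0,1}\big(\eta(A_x)+\eta(C_x)\big)-\eta(Y).$$
Put $a_x=\|A_x\|^2$, $q_x=\|C_x\|^2$ and $m=a_0+a_1$. Partition the rows of the first block row into classes $v$, and the columns of each block column into classes $w$. Let $a_{xv}$, $a_{xw}$ and $q_{xw}$ be the squared norms of the corresponding parts of $A_x$ and $C_x$, and let $m_v=a_{0v}+a_{1v}$.

Then there are nonnegative numbers with $\sum_v\tilde q_{xv}=q_x$ and $\sum_w\tilde m_{xw}=m$, for each $x$, such that
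$$\Delta\le\sum_{x,v}f(a_{xv},m_v,\tilde q_{xv}),\qquad\Delta\le\sum_{x,w}f(a_{xw},\tilde m_{xw},q_{xw}).\tag{6}$$

For the second lemma, let
$$\chi(z_0,z_1)=(1+z_0+z_1)\ln(1+z_0+z_1)-z_0\ln z_0-z_1\ln z_1 .$$
This function is nonnegative and concave. Let $k$ be the convex function equal to $\tau\ln\tau$ on $[0,1]$ and to $\tau-1$ on $[1,\infty)$.

**Lemma 3.** Define, for $z,z_0,z_1\ge0$,
$$F_1(\tau,z_0,z_1)=\tfrac1{24}h(\tau)+\tau\ell(z_0)+(1-\tau)\ell(z_1)-\tfrac7{24}\chi(z_0,z_1),\qquad0\le\tau\le1,$$
$$F_2(\tau,z)=-\tau\ln\tau+\tfrac78k(\tau)+\tau\ell(z)-\tfrac14\tau\ell(z/\tau),\qquad\tau\ge0.$$
For all sufficiently small $y>0$, the function $F_1$ lies below its tangent plane at $(\frac12,y,y)$, and $F_2$ lies below its tangent plane at $(\frac12,y)$.

Choose $p^*$ so that Lemma 3 applies to $y=p/(2(1-p))$ for all $p\le p^*$.

*Reduction to coherent information:* Feed half of a maximally entangled state to the encoder. Call the other half $R$ and the memory $B$. Let $I_c=H(B)-H(RB)$, evaluated on the state averaged over $s$. If the fidelity is at least $1-\epsilon$, data processing and the quantum Fano inequality [17] give
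$$I_c\ge(1-4\epsilon)\ln K-2\ln2.\tag{7}$$

Let $|\psi_s\rangle_{RBE}$ purify the state for pattern $s$, and set $|\Psi\rangle=\sum_s\sqrt{P(s)}\,|s\rangle_S|\psi_s\rangle$. Regard $\Psi$ as a matrix with rows indexed by $SE$ and columns by $BR$. Then $H(RB)=\eta(\Psi)$. Measuring $S$ and $B$ in the standard bases yields $S^n\sim P$ and $X^n\in\mathcal V_{S^n}$. Moreover,
$$H(B)\le H(X^n)\le n\ln2 .$$

*Chain rules:* Put $U_i=(S^{i-1},X^{i-1})$, $V_i=S_{i+1}^n$ and $W_i=X_{i+1}^n$. Let $\Psi_u$ be the normalized submatrix corresponding to $U_i=u$. Splitting its rows by $S_i$ and its columns by $X_i$ gives the form in Lemma 2. Call the resulting quantity $\Delta_u$.

A block of squared norm $\pi$ has $\eta$-value equal to $-\pi\ln\pi$ plus $\pi$ times that of the normalized block. Therefore
$$\eta(\Psi_u)=\mathbb E[\eta(\Psi_{U_{i+1}})\mid u]+H(S_i,X_i\mid u)-\Delta_u .$$
The final normalized blocks have $\eta\ge0$, so
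$$H(RB)\ge\sum_i\big[H(S_i,X_i|U_i)-\mathbb E\Delta_{U_i}\big].\tag{8}$$
Telescoping $H(X_i^n|U_i)$ and $H(S_i^n|U_i)$ gives, respectively,
$$H(X^n)=\sum_i\big[H(S_i,X_i|U_i)-H(S_i|X_i,W_i,U_i)\big],$$
$$H(S^n)=\sum_i\big[H(S_i,X_i|U_i)-H(X_i|S_i,V_i,U_i)\big].$$
Combining the last three relations, we obtain
$$\tfrac1{16}H(X^n)+\tfrac{23}{32}H(S^n)-H(RB)\le\sum_i\mathbb E\big[\tfrac34G_1+\tfrac14G_2\big].\tag{9}$$
Here, with the index $i$ and the conditioning on $U_i=u$ suppressed,
$$G_1=\Delta-\tfrac{23}{24}H(X|S,V)-\tfrac7{24}H(S),\qquad G_2=\Delta-\tfrac14H(S|X,W)-\tfrac78H(X|S).$$

*Bounding one step:* Apply Lemma 2 with classes given by the values of $V$ and $W$. Suppose first that $m>0$. Then
$$H(X|S,V)=\sum_vm_v\,h(a_{0v}/m_v),\qquad H(S)=m\,\chi(q_0/m,q_1/m).$$
Any mass $\tilde q_{xv}$ on a class with $m_v=0$ can be moved to another class, since $f$ increases in $q$. The first bound in (6) and concavity of $\chi$ give
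$$G_1\le\sum_vm_v\,F_1\Big(\frac{a_{0v}}{m_v},\frac{\tilde q_{0v}}{m_v},\frac{\tilde q_{1v}}{m_v}\Big).$$
Similarly,
$$H(S|X,W)=\sum_{x,w}a_{xw}\,\ell(q_{xw}/a_{xw}),\qquad-H(X|S)=\sum_xm\,k(a_x/m).$$
The second bound in (6) and convexity of $k$ give
$$G_2\le\sum_{x,w}\tilde m_{xw}\,F_2\Big(\frac{a_{xw}}{\tilde m_{xw}},\frac{q_{xw}}{\tilde m_{xw}}\Big),$$
where terms with $\tilde m_{xw}=0$ are understood as limits.

Now replace $F_1$ and $F_2$ by their tangent planes. By symmetry, the plane of $F_1$ is independent of $\tau$ and has equal slopes in $z_0$ and $z_1$. For $F_2$, the $\tau$-terms sum to a multiple of $a_0+a_1=m$. Hence
$$\tfrac34G_1+\tfrac14G_2\le\alpha m+\beta(q_0+q_1)\tag{10}$$
for constants $\alpha,\beta$ that depend only on $p$. The slopes in the $z$-variables are positive, as computed in Appendix D, so (10) also holds when $m=0$.

*Evaluation:* The mean of the right side of (10) is $\alpha(1-p)+\beta p$, which is its value at the point of tangency. That point corresponds to the law $a_0=a_1=(1-p)/2$, $q_0=q_1=p/2$, with $V,W$ constant and $\Delta=(1-p)(\ln2+\ell(y))$. For this law,
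$$H(S,X)-\Delta=h(p/2),\qquad H(X)=\ln2,\qquad H(S)=h(p)+p\ln2 .$$
Each summand in (9) is therefore at most
$$\tfrac1{16}\ln2+\tfrac{23}{32}\big(h(p)+p\ln2\big)-h(p/2).$$
Substitute $H(S^n)=n(h(p)+ph(\theta))$ and use $H(B)\le\frac1{16}H(X^n)+\frac{15}{16}n\ln2$. This gives
$$\frac{I_c}{n}\le\ln2-h(p/2)+\tfrac{23}{32}\,p\,(\ln2-h(\theta)).$$
With (7), this proves Proposition 2. The case $\theta=1/2$ is Theorem 2. ∎

## Appendix C: Proof of Lemma 2

Let $M,N\ge0$ have eigenpairs $(\mu_j,|j\rangle)$ and $(\nu_k,|k\rangle)$, respectively. Define
$$\Theta(A,M,N)=\eta(A)+\sum_{j,k}|\langle j|A|k\rangle|^2\ln(\mu_j+\nu_k),$$
omitting terms with zero coefficient.

*Step 1: A Golden–Thompson bound.* For $X,X'\ge0$, let
$$J(X,X')=\operatorname{Tr}\big[(X+X')\ln(X+X')-X\ln X-X'\ln X'\big].$$
We have $x\ln x-x=\int_0^\infty(e^{-tx}-1+txe^{-t})\,t^{-2}dt$. Together with the Golden–Thompson inequality $\operatorname{Tr}e^{H+H'}\le\operatorname{Tr}e^He^{H'}$, this gives
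$$J(X,X')\le\int_0^\infty\operatorname{Tr}\big[(I-e^{-tX})(I-e^{-tX'})\big]\frac{dt}{t^2}.\tag{11}$$
For scalars, (11) is an equality and $J(x,x')=x\,\ell(x'/x)$.

Let $A=(A_0\ A_1)$, $M=AA^\dagger$ and $N_x=C_x^\dagger C_x$. Since $Y^\dagger Y=A^\dagger A+N_0\oplus N_1$,
$$\Delta=\eta(A_0)+\eta(A_1)-\eta(A)+J(A^\dagger A,N_0\oplus N_1).$$
Expand (11) in the singular vectors of $A$ and the eigenvectors $|k\rangle$ of the $N_x$. The last term is then at most $\sum_x\sum_{j,k}|\langle j|A_x|k\rangle|^2\,\ell(\nu_k/\mu_j)$. The term $-\eta(A)$ is the same sum with $\ln\mu_j$ in place of $\ell(\nu_k/\mu_j)$. Hence
$$\Delta\le\sum_x\int_0^1\Theta(A_x,M,N_x/u)\,du.\tag{12}$$

*Step 2: An interpolation bound.* Now let $A\ne0$ be any matrix and let $M,N>0$. Let $\Pi_v$ be the projectors of a partition of the rows, and put $a_v=\|\Pi_vA\|^2$ and $a=\|A\|^2$. We claim that there are $\Lambda_v\ge0$ with $\sum_v\Lambda_v\le I$, depending only on $A$ and the partition, such that
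$$\Theta(A,M,N)\le\sum_va_v\ln\frac{\operatorname{Tr}M\Pi_v+\operatorname{Tr}N\Lambda_v}{a_v}.\tag{13}$$

We use the Stein–Hirschman theorem [13, Theorem 3.1] in the following form. Let $Z$ be a bounded continuous vector-valued function on $0\le\operatorname{Re}\zeta\le1$, holomorphic in the interior. Then for $0<\vartheta<1$,
$$\ln\|Z(\vartheta)\|\le\int_{\mathbb R}\big[(1-\vartheta)\beta_{1-\vartheta}(t)\ln\|Z(it)\|+\vartheta\beta_\vartheta(t)\ln\|Z(1+it)\|\big]dt .$$
Here $\beta_\vartheta(t)=\frac{\sin\pi\vartheta}{2\vartheta(\cosh\pi t+\cos\pi\vartheta)}$ is a probability density, which tends to a probability density $\beta_0$ as $\vartheta\to0$.

Let $A(\zeta)$ be obtained from $A$ by raising its nonzero singular values to the power $1-\zeta$. Then $O_t=A(1+it)$ is a partial isometry. Let $\Sigma$ be the positive operator $X\mapsto MX+XN$ on matrices. Take $\Gamma=\sum_v\gamma_v\Pi_v$ with $\gamma_v>0$, and set
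$$Z(\zeta)=\Sigma^{\zeta/2}\big(\Gamma^{\zeta/2}A(\zeta)\big).$$
Then
$$\|Z(it)\|^2=a,\qquad\|Z(1+it)\|^2\le\operatorname{Tr}M\Gamma+\operatorname{Tr}NO_t^\dagger\Gamma O_t,$$
$$\frac{d}{d\vartheta}\|Z(\vartheta)\|^2\Big|_{\vartheta=0}=\Theta(A,M,N)+\sum_va_v\ln\gamma_v .$$
Define $\Lambda_v=\int\beta_0(t)\,O_t^\dagger\Pi_vO_t\,dt$. Applying Jensen's inequality to the integral and letting $\vartheta\to0$, we get
$$\Theta(A,M,N)+\sum_va_v\ln\gamma_v\le a\ln\Big(\frac1a\sum_v\gamma_v(\operatorname{Tr}M\Pi_v+\operatorname{Tr}N\Lambda_v)\Big).$$
The choice $\gamma_v=a_v/(\operatorname{Tr}M\Pi_v+\operatorname{Tr}N\Lambda_v)$, taken as a limit if $a_v=0$, proves (13).

*Step 3: Conclusion.* In (12), add $\epsilon I$ to $M$ and to each $N_x$. This only increases the right side. Apply (13) to each nonzero $A_x$. The operators $\Lambda_v$ do not depend on $u$ or $\epsilon$. Integrating over $u$ and letting $\epsilon\downarrow0$ gives the first bound in (6), with $\tilde q_{xv}=\operatorname{Tr}N_x\Lambda_v$.

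The second bound follows in the same way from $\Theta(A,M,N)=\Theta(A^\dagger,N,M)$, using the partition of the columns. The numbers obtained have sums at most $q_x$ and $m$. They can be increased to give equality, since $f$ increases in its last two arguments. ∎

## Appendix D: Proof of Lemma 3

Put $L=\ln(1/y)$ and $\delta=\tau-\frac12$. All implied constants are absolute, and $L$ is taken large. Define
$$\psi(z)=z\ln(z/y)-z+y,\qquad r(z)=(1+z)\ln(1+z)-z .$$
Then $0\le r''\le1$, and
$$\ell(z)=y+Lz-\psi(z)+r(z),\qquad\chi(z_0,z_1)=\sum_x\big(y+Lz_x-\psi(z_x)\big)+r(z_0+z_1).$$
We use three estimates:

- $\psi(z)\ge\frac12L^3(z-y)^2$ for $z\le L^{-3}$, since $\psi''(z)=1/z$ and $y<L^{-3}$.
- $|\ell(z)-\ell(y)|\le(L+2)|z-y|$ for all $z\ge0$.
- $\ell(z)\le O(\ln L)\,z$ for $z\ge L^{-3}$.

The last two hold because $\ell$ is increasing and concave with $\ell(0)=0$.

*The function $F_1$.* Suppose $z_0+z_1\le L^{-3}$. Use $h(\tau)\le\ln2-2\delta^2$ and convexity of $r$. The excess of $F_1$ over its tangent plane is at most
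$$-\frac{\delta^2}{12}+\sum_x\Big[(L+2)|\delta||z_x-y|-\frac5{24}\psi(z_x)+\frac14(z_x-y)^2\Big].$$
By the first estimate, this is nonpositive for large $L$.

Suppose instead that $z=z_0+z_1>L^{-3}$. Then $F_1\le\frac1{24}\ln2+O(\ln L)z$, while the plane equals
$$\tfrac1{24}\ln2+O(yL)+\big(\tfrac5{24}L+O(1)\big)z .$$
Since $yL=o(L^{-3})$, the plane is larger.

*The function $F_2$.* Let $j(\tau)=\tau\ln\tau-\frac78k(\tau)$, and let $B(\tau)$ be the excess of $j$ over its tangent at $\frac12$. The function $j$ is continuously differentiable, with $j''=1/(8\tau)$ on $(0,1)$ and $j''=1/\tau$ on $(1,\infty)$. Thus, for absolute constants $c,C>0$:

- $B\ge\delta^2/16$ on $[0,1]$;
- $B\ge c(1+\tau)$ outside $[\frac14,1]$;
- $B\ge\tau\ln\tau-C\tau$ for $\tau\ge1$.

Write $F_2=-j+g$, where $g=\tau\ell(z)-\frac14\tau\ell(z/\tau)$. The tangent plane of $g$ at $(\frac12,y)$ is
$$\bar g=O(yL)(1+\tau)+\big(\tfrac14L+O(1)\big)z .$$
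We must show that $g-\bar g\le B$.

1) Let $\tau\in[\frac14,1]$ and $z\le L^{-3}$. We have $\tau\ell(z/\tau)=y+Lz-\psi(z)+z\ln\tau+\tau r(z/\tau)$, and the last term is jointly convex. Also, $z\ln\tau$ differs from its tangent plane by $O(|\delta||z-y|+y\delta^2)$. Therefore
$$g-\bar g\le O(L)|\delta||z-y|+O(y)\delta^2+\tfrac14(z-y)^2-\tfrac14\psi(z)\le\delta^2/16$$
for large $L$.

2) Let $\tau\in[\frac14,1]$ and $z>L^{-3}$. Then $g\le\ell(z)\le O(\ln L)z\le\bar g$.

3) Let $\tau\notin[\frac14,1]$, and put $\lambda=L/5$. Maximizing over $z$ gives
$$\tau\ell(z)-\lambda z\le-\tau\ln(1-e^{-\lambda/\tau})\le\tau\ln(1+\tau/\lambda).$$
Hence $g-\bar g\le\tau\ln(1+\tau/\lambda)+O(yL)(1+\tau)$. The first term is at most $\tau/\sqrt\lambda$ if $\tau\le\sqrt\lambda$, and at most $\tau\ln\tau-\tau\ln(\sqrt\lambda/2)$ otherwise. In both cases $g-\bar g\le B$ for large $L$. ∎

## Appendix E: Proof of Proposition 3

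We keep the notation of Appendix B and write $p_x=P(x)$. Convexity of coherent information in the state and the chain rule give
$$I_c\le H(X^n|S^n)=\sum_i\big[H(X_i|S_i,U_i)-I(S_i;U_i)\big]\le n(1-p)\ln2.\tag{14}$$
Suppose that the capacity is $1-p$ bits. By (7), there are codes with $I_c/n\to(1-p)\ln2$.

Choose $i$ uniformly, and consider the random conditional law $(a_0,a_1,q_0,q_1)$ of $(S_i,X_i)$ given $U_i$. By (14), both $\mathbb E[m(\ln2-h(a_0/m))]$ and the mean of $I(S_i;U_i)$ tend to zero. Hence this law converges in probability to
$$\pi=\Big(\frac{1-p}2,\frac{1-p}2,p_0,p_1\Big).$$

Use (8), the bound $H(B)\le\sum_iH(X_i)$, and Lemma 2 with a single class. The function $\sum_xf(a_x,m,q_x)$ is bounded and is continuous at $\pi$. With entropies evaluated under $\pi$, we obtain
$$(1-p)\ln2\le H(X)-H(S,X)+(1-p)\ln2+\tfrac12\sum_xJ(1-p,p_x).$$
This says that $H(S|X)\le\frac12\sum_xJ(1-p,p_x)$. However,
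$$H(S|X)=\sum_xJ\Big(\frac{1-p}2,p_x\Big)=\tfrac12\sum_xJ(1-p,2p_x),$$
which is strictly larger, since $J(1-p,\cdot)$ is strictly increasing and $p_0+p_1>0$. This contradiction proves the proposition. ∎

## References

[1] A. V. Kuznetsov and B. S. Tsybakov, "Coding in a memory with defective cells," *Probl. Peredachi Inf.*, vol. 10, no. 2, 1974.

[2] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, 1980.

[3] C. Heegard and A. El Gamal, "On the capacity of computer memory with defects," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[4] F. Dupuis, "Coding for quantum channels with side information at the transmitter," arXiv:0805.3352, 2008.

[5] H. Boche, N. Cai, and J. Nötzel, "The classical-quantum channel with random state parameters known to the sender," arXiv:1506.06479, 2015.

[6] U. Pereg, C. Deppe, and H. Boche, "Quantum channel state masking," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

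[7] I. Bernard and A. Padakandla, "Rate loss in quantum channels with classical state and applications for quantum broadcast channels," arXiv:2606.07409, 2026.

[8] V. K. Wei, "Generalized Hamming weights for linear codes," *IEEE Trans. Inf. Theory*, vol. 37, 1991.

[9] G. Harder and M. S. Narasimhan, "On the cohomology groups of moduli spaces of vector bundles on curves," *Math. Ann.*, vol. 212, 1975.

[10] C. King, "Inequalities for trace norms of 2×2 block matrices," *Commun. Math. Phys.*, vol. 242, 2003.

[11] K. M. R. Audenaert, "On a norm compression inequality for 2×N partitioned block matrices," arXiv:math/0702186, 2007.

[12] S. Beigi, N. Datta, and C. Rouzé, "Quantum reverse hypercontractivity: its tensorization and application to strong converses," arXiv:1804.10100, 2018.

[13] D. Sutter, M. Berta, and M. Tomamichel, "Multivariate trace inequalities," arXiv:1604.03023, 2016.

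[14] C. Crépeau, D. Gottesman, and A. Smith, "Approximate quantum error-correcting codes and secret sharing schemes," in *Proc. EUROCRYPT*, 2005.

[15] E. Knill and R. Laflamme, "Theory of quantum error-correcting codes," *Phys. Rev. A*, vol. 55, 1997.

[16] P. Elias, "Coding for noisy channels," *IRE Conv. Rec.*, part 4, 1955.

[17] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information*. Cambridge University Press, 2000, Sec. 12.4.
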